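# Equilibria of group games characterize amenability and the FC property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capraro and Scarsini proved that every game with bounded payoffs φⱼ(x₁⋯x_N) on a countable FC-group has an equilibrium in finitely additive strategies, however the orders of integration are weighted. We prove an existence theorem for arbitrary amenable semigroups that contains theirs, together with two converses. For a fixed order of integration, all such games on a countable group have equilibria if and only if the group is amenable. If every order has positive weight, they all have equilibria if and only if the group is FC. For two players this settles every weighting.

## 1. Introduction

### The model

A *charge* on a set is a finite, nonnegative, finitely additive measure on all its subsets. We identify a charge $m$ with its integral on bounded functions and write $\|m\|$ for its mass. A *mean* is a charge of mass one.

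Let $S$ be a semigroup, let $N\ge2$, and let $\phi_1,\dots,\phi_N:S\to\mathbb R$ be bounded. Player $j$ chooses a mean $\mu_j$ on $S$. An *order* is a permutation $\pi$ of the players. It determines the mean
$$
\sigma_\pi(f)=\int\!\cdots\!\int f(x_1\cdots x_N)\,d\mu_{\pi(1)}(x_{\pi(1)})\cdots d\mu_{\pi(N)}(x_{\pi(N)}).
$$
We call $\pi(1)$, who is integrated first, the *leader*.

Given a probability $\nu$ on orders, player $j$ receives $\sum_\pi\nu(\pi)\sigma_\pi(\phi_j)$. A *$\nu$-equilibrium* is a Nash equilibrium for these payoffs, with all means allowed as deviations. Put
$$p_j=\nu\{\pi:\pi(1)=j\}.$$
We say that $S$ has property $\mathrm{Eq}(\nu)$ if a $\nu$-equilibrium exists for all bounded $\phi_1,\dots,\phi_N$. By affine rescaling, it makes no difference to require values in $[0,1]$.

### Previous results

A group is *FC* if all its conjugacy classes are finite. Capraro and Scarsini [2, Theorems 2.2 and 4.1 of the arXiv version] proved that on a countable abelian group, and more generally a countable amenable FC-group, every game has an equilibrium independent of $\nu$. They also state a locally compact version, assuming that left- and right-invariant means coincide. For discrete amenable groups that assumption is equivalent to FC, by Paterson [10]; see also Milnes [8]. To our knowledge, [2] is the strongest existence theorem for this model.

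For two-person zero-sum games, Heath and Sudderth [6] obtained a value under a fixed order of integration. Capraro and Morrison [1] treated zero-sum games on amenable semigroups, with restricted sets of strategies.

Later general existence theorems use different solution concepts. Flesch, Vermeulen and Zseleva [4] evaluate equilibrium play by upper integrals and deviations by lower integrals. Khan, Pedersen and Stinchcombe [7] prove existence for all bounded games, but the extension of the product measure is part of their equilibrium and only pure deviations are tested. These theorems do not supply $\nu$-equilibria, which by Theorems 2 and 3 below need not exist.

### New results

Let $\mathcal L,\mathcal R,\mathcal I$ be the weak*-compact sets of left-invariant, right-invariant and two-sided invariant means on $S$. The semigroup is *amenable* if $\mathcal I\neq\emptyset$. Put
$$\mathcal K_1=\mathcal R,\qquad \mathcal K_N=\mathcal L,\qquad \mathcal K_j=\mathcal I\quad(1<j<N).$$
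An order with leader $i$ *exposes player $1$* if $i>1$ and $1$ is integrated first among $1,\dots,i-1$. It *exposes player $N$* if $i<N$ and $N$ is integrated first among $i+1,\dots,N$.

**Theorem 1.** Let $S$ be an amenable semigroup of any cardinality, and let $\Pi$ be a set of orders. Under either of the following hypotheses, a single profile is a $\nu$-equilibrium for every $\nu$ supported on $\Pi$.

**(a)** Each $j\in\{1,N\}$ satisfies at least one of these conditions:

- (i) $\max_{m\in\mathcal K_j}m(\phi_j)=\max_{m\in\mathcal I}m(\phi_j)$;
- (ii) $j$ leads no order in $\Pi$;
- (iii) no order in $\Pi$ exposes $j$.

**(b)** $S$ is a group whose quotient by its FC-centre is FC, and $\pi(2)\notin\{1,N\}$ for all $\pi\in\Pi$.

Here the *FC-centre* is the normal subgroup of elements with finite conjugacy class. Part (b) applies, for example, to virtually abelian groups and to nilpotent groups of class two.

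Condition (i) is automatic on FC-groups and on commutative semigroups, so part (a) contains the main theorem of [2]. Condition (i) also holds on any amenable semigroup if $\phi_j(xy)=\phi_j(yx)$ for all $x,y$. Thus every amenable group has $\nu$-independent equilibria when $\phi_1$ and $\phi_N$ are class functions, whatever the other payoffs are.

**Theorem 2.** If $G$ is a countable nonamenable group, then $\mathrm{Eq}(\nu)$ fails for every $N\ge2$ and every $\nu$.

**Theorem 3.** Let $G$ be a countable group that is not FC. Suppose that all $p_j>0$ and that some order with $\{\pi(1),\pi(2)\}=\{1,N\}$ has positive weight. Then $\mathrm{Eq}(\nu)$ fails.

Theorems 2 and 3 exclude all equilibria, including those whose strategies have no invariance property.

**Corollary 4.** Let $G$ be a countable group and let $N\geq2$.

1. If $\nu$ is a point mass, or if $p_1=p_N=0$, then $G$ has $\mathrm{Eq}(\nu)$ **if and only if $G$ is amenable**.
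2. If $\nu$ has full support, then $G$ has $\mathrm{Eq}(\nu)$ **if and only if $G$ is FC**.
3. Every game on $G$ has an equilibrium independent of $\nu$ if and only if $G$ is FC.

The corollary follows from the three theorems, since an order never exposes its own leader. The "if" directions of parts 2 and 3 are the theorem of [2].

For $N=2$ the corollary covers every $\nu$. For $N\ge3$ we do not determine the exact class of groups for every $\nu$ on the boundary of the simplex.

## 2. Existence

We use the standard facts that commutative semigroups are amenable and that amenable groups are closed under extensions and directed unions [3]. The following lemma is also known (compare [10]).

**Lemma 5.** Every left-invariant mean on a group is invariant under right translation by the FC-centre. On an FC-group, $\mathcal L=\mathcal R=\mathcal I\ne\emptyset$.

*Proof.* If $g$ has a finite conjugacy class, the sets $G_c=\{x:xgx^{-1}=c\}$ form a finite partition of the group, and $Ag=\bigsqcup_c c(A\cap G_c)$ for every subset $A$. This proves the first assertion. With its mirror image it gives $\mathcal L=\mathcal R$ on an FC-group.

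The centre of a finitely generated FC-group is a finite intersection of centralizers, so it has finite index. Hence FC-groups are directed unions of amenable groups. ∎

### Proof of Theorem 1

Fix an order $\pi$ with leader $i$. We make two observations.

**(O1)** If $\mu_i\in\mathcal K_i$, then $\sigma_\pi=\mu_i$, whatever the others play. Indeed, the first integration already gives the constant $\mu_i(f)$.

**(O2)** Suppose that $i<N$, and let $r$ be integrated first among $i+1,\dots,N$. If $\mu_r\in\mathcal I$, then $\sigma_\pi\in\mathcal R$ for every $\mu_i$. The mirror statement, with $\mathcal L$, holds when $i>1$.

To see (O2), fix the variables integrated after $x_r$. The integrations preceding $x_r$ leave a function of the form $F(x_{i+1}\cdots x_N)$. Replacing $f$ by $f(\,\cdot\,s)$ replaces $F$ by $F(\,\cdot\,s)$. In both cases, integration over $x_r$ gives $\mu_r(F)$.

By (O1), a profile is an equilibrium for $\pi$ provided that $\mu_i$ maximizes $m(\phi_i)$ over $\mathcal K_i$ and every deviation by $i$ leaves $\sigma_\pi$ in $\mathcal K_i$. A profile that is an equilibrium for each $\pi\in\Pi$ is an equilibrium for every $\nu$ supported on $\Pi$.

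**(a)** If $j\in\{1,N\}$ fails both (i) and (ii), let $\mu_j$ maximize $m(\phi_j)$ over $\mathcal K_j$. For every other player, let $\mu_j$ maximize it over $\mathcal I$.

Every leader $i$ of an order in $\Pi$ then maximizes over $\mathcal K_i$. A player whose mean is not in $\mathcal I$ satisfies (iii), and so is never exposed. Hence (O2) applies on each side of the leader on which there are players. The leader's deviations therefore leave $\sigma_\pi$ in $\mathcal K_i$.

**(b)** Let each $\mu_j$ maximize $m(\phi_j)$ over $\mathcal K_j$. Fix $\pi\in\Pi$ and let its leader $i$ use an arbitrary mean $\tau$. By symmetry assume that $l=\pi(2)<i$. Since $\mu_l\in\mathcal I$, (O2) gives $\sigma_\pi\in\mathcal L$. This suffices if $i=N$.

If $i<N$, the first two integrations leave $F(x_{i+1}\cdots x_N)$, where
$$F(y)=\int f(zy)\,d\lambda(z),\qquad \lambda(h)=\iint h(sx)\,d\tau(x)\,d\mu_l(s).$$
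The mean $\lambda$ is left-invariant. By Lemma 5, $F$ factors through the quotient by the FC-centre. Each $\mu_r$ with $r>i$ is left-invariant, so its image on that quotient is two-sided invariant, again by Lemma 5. The argument for (O2) now gives $\sigma_\pi\in\mathcal R$. ∎

We also verify that $\phi_1(xy)=\phi_1(yx)$ implies (i); player $N$ is symmetric. Given $m\in\mathcal R$ and $\lambda\in\mathcal I$, the mean $f\mapsto\iint f(sx)\,dm(x)\,d\lambda(s)$ lies in $\mathcal I$ and agrees with $m$ on $\phi_1$.

## 3. Tools for the converses

From now on, $G$ is a countable group with FC-centre $\Delta\ne G$. In particular, $G$ is infinite. Put $Q=G/\Delta$ and write $\bar g$ for the image of $g$ in $Q$. Since $G$ is isomorphic to its opposite group, we may reverse the numbering of the players when convenient.

A charge is *diffuse* if it vanishes on finite sets. It then annihilates every function tending to zero at infinity. Every charge splits as $m=m^{\rm a}+m^{\rm d}$, where $m^{\rm a}=\sum_gm(\{g\})\delta_g$ and $m^{\rm d}$ is diffuse. We use two elementary facts.

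**(F1)** If $\mu_j$ is a best reply and $\mu_j(A)>0$, then $\mu_j(\,\cdot\mid A)$ is a best reply. This holds because payoffs are affine in each strategy.

**(F2)** If $m$ is a charge on a group and $f$ has finite support, then
$$y\mapsto\int f(xy)\,dm(x)=\sum_g f(g)\,m(\{gy^{-1}\})$$
is absolutely summable, with sum $\|m^{\rm a}\|\sum_g f(g)$. The same conclusion holds with $f(yx)$ in place of $f(xy)$.

### Slow functions

Call a bounded function $w$ on $G$ *slow* if $w(azb)-w(z)\to0$ as $z\to\infty$, for all $a,b\in G$. This is a two-sided version of Higson's slowly oscillating functions.

Fix a profile and an order $\pi$. Write $k\prec j$ if $k$ is integrated before $j$. Define $\sigma_{\pi,j}$ like $\sigma_\pi$, but with $\mu_k^{\rm a}$ in place of $\mu_k$ for all $k\prec j$. Put
$$c_{\pi,j}=\prod_{k\prec j}\|\mu_k^{\rm a}\|,\qquad R_{\pi,j}(w)=\sum_{k\prec j}c_{\pi,k}\,\mu_k^{\rm d}(w).$$
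Neither of these two quantities depends on $\mu_j$.

**Lemma 6.** If $w:G\to[0,1]$ is slow, then
$$\sigma_\pi(w)=R_{\pi,j}(w)+\sigma_{\pi,j}(w),\qquad \sigma_{\pi,j}(w)\le\|\mu_j^{\rm a}\|+\mu_j^{\rm d}(w).$$
If $\mu_j$ is diffuse, then $\sigma_{\pi,j}(w)=c_{\pi,j}\mu_j(w)$.

*Proof.* Suppose that $k$ uses $\mu_k^{\rm d}$ and all its predecessors use their atomic parts. Fix the later variables. The integrations before $x_k$ give a series $\sum_r\gamma_r w(a_rx_kb_r)$, with $\gamma_r\ge0$ and $\sum_r\gamma_r=c_{\pi,k}$. By dominated convergence, this differs from $c_{\pi,k}w(x_k)$ by a function tending to zero at infinity. The whole integral is therefore $c_{\pi,k}\mu_k^{\rm d}(w)$. All the assertions follow by splitting the strategies successively into atomic and diffuse parts. ∎

### Coordinates at infinity

We now construct coordinates on $G$ that a diffuse leader can choose freely.

Enumerate $G$, and give its $k$th element and that element's inverse weight $k$. Let $|g|$ be the least total weight of a word representing $g$. The balls $B_r=\{g:|g|\le r\}$ are finite. Define the metric
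$$\partial(z,z')=\min\{|a|+|b|:z'=azb\}.$$

**Lemma 7.** There are $z_1,z_2,\ldots\in G$ such that the sets $T_k=B_{2k}z_kB_{2k}$ are pairwise disjoint and
$$az_kb=a'z_kb',\quad a,b,a',b'\in B_{2k}\quad\Longrightarrow\quad \bar b=\bar b'.$$

*Proof.* Choose $z_k$ inductively. Disjointness excludes finitely many values. The displayed equation gives $z_k(bb'^{-1})z_k^{-1}=a^{-1}a'$. So it suffices also to avoid the sets
$$\{z:zcz^{-1}=c'\},\qquad c\in B_{4k}\setminus\Delta,\quad c'\in B_{4k}.$$
Each is empty or a coset of a centralizer of infinite index. Singletons are also cosets of a subgroup of infinite index. By B. H. Neumann's lemma [9], no group is a finite union of cosets of subgroups of infinite index. ∎

Let $\mathbb N=\{1,2,\dots\}$ and take the set of *labels*
$$\Lambda=\mathbb N\sqcup\{\mathsf g,\mathsf h_2,\dots,\mathsf h_N\}.$$
Choose a sequence $(\ell_k)$ in which every label occurs infinitely often. For $z=az_kb$ with $a,b\in B_{2k}$, define
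$$\ell(z)=\ell_k,\qquad \rho(z)=\bar b\in Q,\qquad u(z)=z_k^{-1}z\in G.$$
Outside $\bigcup_k T_k$, give these functions the values $\mathsf h_N,e,e$. Put
$$\omega_k(z)=\max\{0,\,1-\partial(z,z_k)/k\},\qquad \omega=\sup_k\omega_k,\qquad w_L=\omega\,1_{\{\ell\in L\}}\quad(L\subseteq\Lambda).$$
The function $\omega_k$ is supported in $T_k$, and
$$|\omega_k(azb)-\omega_k(z)|\le(|a|+|b|)/k.\tag{1}$$
Each $\omega_k$ has finite support, so (1) shows that every $w_L$, including $\omega$, is slow. If $\omega_k(z)>0$ and $a,b\in B_k$, then
$$\ell(azb)=\ell(z),\qquad\rho(azb)=\rho(z)\bar b,\qquad u(zb)=u(z)b.\tag{2}$$

For bounded $F:\Lambda\times Q\times G\to\mathbb R$, write $[F](z)=\omega(z)F(\ell(z),\rho(z),u(z))$. For every diffuse charge $\tau$,
$$\int[F](azb)\,d\tau(z)=\int\omega(z)F\big(\ell(z),\rho(z)\bar b,u(z)b\big)\,d\tau(z),\tag{3}$$
provided that $a=e$ or that $F$ does not depend on its third argument. Indeed, slowness lets us replace $\omega(azb)$ by $\omega(z)$, and (2) holds at all but finitely many points where $\omega>0$.

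For a label $s$, let $\tau_s$ be the limit of $\delta_{z_k}$ along a free ultrafilter on $\{k:\ell_k=s\}$. For a mean $m$ on $G$, put
$$\tau_{s,m}(f)=\iint f(zg)\,d\tau_s(z)\,dm(g).$$
These means are diffuse, and (3) gives
$$\tau_{s,m}([F])=\int F(s,\bar g,g)\,dm(g).\tag{4}$$
We use the same notation for a mean $m$ on $Q$, after lifting it along a fixed set-theoretic section $Q\to G$.

## 4. Proof of Theorem 2

By Lemma 5, $\Delta$ is amenable, so $Q$ is not. We use the following theorem of Furstenberg's boundary theory [5, Chapter III]:

> A nonamenable discrete group $Q$ has a minimal, strongly proximal action on a compact Hausdorff space $X$ with more than one point.

We write the action on the right. The two properties say that $\delta_\zeta$ lies in the weak* closure of $\vartheta Q$ for every $\zeta\in X$ and every Radon probability $\vartheta$ on $X$.

This passes to factors. Passing to the factor generated by the countably many translates of one nonconstant continuous function, we may assume that $X$ has a metric $\operatorname{dist}\le1$. The space $X$ has no isolated point. Otherwise minimality would make it finite, and its uniform measure would be invariant.

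Fix $\xi\in X$ and let $H\le Q$ be its stabilizer. For $n\in\mathbb N$ and $q\in Q$ put
$$A_n=\{q:0<\operatorname{dist}(\xi q,\xi)<1/n\},$$
$$\alpha(n,q)=2\cdot1_H(q)+(1-\tfrac1n)1_{A_n}(q),\qquad \beta(q)=1_H(q)+\operatorname{dist}(\xi q,\xi).$$

Reversing the players if necessary, choose $i<N$ with $p_i>0$. With $w=w_{\mathbb N}$, define
$$\phi_i=w\,(1+\alpha(\ell,\rho)),\qquad \phi_N=-w\,(1+\beta(\rho)),\qquad \phi_j=-w\quad(j\ne i,N).$$
A product with a factor $w$ is understood to be zero where $w=0$. Note that $w\le\phi_i\le3w$ and $0\le\beta\le1$.

Suppose that $(\mu_j)$ is a $\nu$-equilibrium. We consider only orders of positive weight.

### Step 1. Consequences of the other players' optimality

We claim that for every $\pi$,
$$\sigma_{\pi,j}(w)=0\quad(j\ne i),\qquad \sigma_\pi(w\,\beta(\rho))=0.\tag{5}$$

For $j\ne i,N$, deviating to $\tau_{\mathsf g}$ makes every $\sigma_{\pi,j}(w)$ zero and leaves $R_{\pi,j}(w)$ unchanged. Lemma 6 therefore gives the claim for these players.

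For player $N$, fix $\zeta\ne\xi$. Any finitely many Radon probabilities can be moved simultaneously arbitrarily close to $\delta_\zeta$, by moving their average. By weak* compactness, there is a mean $\kappa$ on $Q$ such that
$$\iint F(tq)\,d\vartheta(t)\,d\kappa(q)=F(\zeta)$$
for all $F\in C(X)$ and all Radon probabilities $\vartheta$.

Let $\tau=\tau_{\mathsf g,\kappa}$. It is diffuse and $\tau(w)=0$. Applying the last identity to the Radon probability $F\mapsto\iint F(t\bar z)\,d\vartheta(t)\,d\tau_{\mathsf g}(z)$ gives
$$\iint F(t\bar y)\,d\vartheta(t)\,d\tau(y)=F(\zeta).\tag{6}$$
We take
$$F(t)=\operatorname{dist}(t,\xi)+\frac{\operatorname{dist}(t,\zeta)}{\operatorname{dist}(\xi,\zeta)},$$
so that $\beta(q)\le F(\xi q)$ and $F(\zeta)=\operatorname{dist}(\zeta,\xi)$.

Let player $N$ deviate to $\tau$, and put $f=w\,\beta(\rho)$. In any order, fix the variables integrated after $x_N=y$. The earlier integrations leave $\int f(zy)\,dm(z)$ for some mean $m$ on $G$.

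The part coming from $m^{\rm a}$ has $\tau$-integral zero, since $0\le f\le w$ and $\int w(zy)\,d\tau(y)=0$ for each $z$. By (3), the part coming from $m^{\rm d}$ is at most
$$\int F(\xi\rho(z)\bar y)\,dm(z)=\int F(t\bar y)\,d\vartheta(t),$$
where $\vartheta$ is the Radon probability induced by $m$ through $z\mapsto\xi\rho(z)$. By (6), the deviation gives $\sigma_\pi(f)\le\operatorname{dist}(\zeta,\xi)$.

By Lemma 6, the equilibrium profile must therefore satisfy
$$\sum_\pi\nu(\pi)\big[\sigma_{\pi,N}(w)+\sigma_\pi(f)\big]\le\operatorname{dist}(\zeta,\xi).$$
Letting $\zeta\to\xi$ proves (5).

### Step 2. Player $i$'s problem

Player $i$ can obtain at least $p_i>0$ by playing $\tau_s$ with $s\in\mathbb N$. By (5), $\sigma_\pi(w)=0$ in every order not led by $i$. In an order led by $i$, the contribution of $\mu_i^{\rm a}$ to $\sigma_\pi(w)$ is $\sigma_{\pi,\pi(2)}(w)=0$.

Thus all of his positive payoff comes from $\mu_i^{\rm d}$. It follows that $\mu_i$ is diffuse, since otherwise normalizing $\mu_i^{\rm d}$ would be profitable. It also follows that $\mu_i(w)>0$.

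For an order not led by $i$, Lemma 6 now gives
$$0=R_{\pi,i}(w)+c_{\pi,i}\mu_i(w).$$
Hence $R_{\pi,i}(w)=c_{\pi,i}=0$, and such an order pays player $i$ zero under every deviation.

Let $\eta$ be the mean on $Q$ obtained as the distribution of $\bar x_{i+1}\cdots\bar x_N$ under iterated integration, averaged over the orders led by $i$ with weights $\nu(\pi)/p_i$. It does not depend on $\mu_i$. By (3), a diffuse strategy $\tau$ pays him $p_iV(\tau)$, where
$$V(\tau)=\iint w(x)\big[1+\alpha(\ell(x),\rho(x)y)\big]\,d\tau(x)\,d\eta(y).$$
By (4), for $n\in\mathbb N$ and any mean $m$ on $Q$,
$$V(\tau_{n,m})=1+\iint\alpha(n,qy)\,dm(q)\,d\eta(y).\tag{7}$$
Also, (5) gives
$$\iint w(x)\,\beta(\rho(x)y)\,d\mu_i(x)\,d\eta(y)=0.\tag{8}$$

### Step 3. A profitable deviation

Define a mean on $Q$ by $m(f)=\mu_i(w\,f(\rho))/\mu_i(w)$. Since $\beta\ge1/n$ outside $A_n$, (8) implies $\iint1_{A_n}(qy)\,dm(q)\,d\eta(y)=1$. By (7), $V(\tau_{n,m})=2-1/n$ for every $n$. Hence $V(\mu_i)\ge2$.

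On the other hand $1_H\le\beta$, so (8) gives $V(\mu_i)=\mu_i(w)+\eta(h)$, where
$$h(y)=\int w(x)\Big(1-\frac1{\ell(x)}\Big)1_{A_{\ell(x)}}(\rho(x)y)\,d\mu_i(x)\in[0,1].$$
Therefore $V(\mu_i)=2$ and $\eta(h)=1$. Since $h\le1-\mu_i\{\ell=n\}/n$, we obtain $\mu_i\{\ell=n\}=0$ for every $n\in\mathbb N$.

Suppose that $h(y)>1/2$ and $h(y')>1/2$. Then the set
$$\{x:\ell(x)\in\mathbb N,\ \ \rho(x)y\in A_{\ell(x)},\ \ \rho(x)y'\in A_{\ell(x)}\}$$
has positive $\mu_i$-measure, so it contains points with arbitrarily large labels. Along a sequence of such points with labels tending to infinity, $\xi\rho(x)$ converges both to $\xi y^{-1}$ and to $\xi y'^{-1}$. Thus $y'\in yH$.

The set $\{h>1/2\}$ has $\eta$-measure one, and we have shown that it lies in a single coset $y_0H$. Taking $m=\delta_{y_0^{-1}}$ in (7) gives $V(\tau_{1,m})=3>V(\mu_i)$. This contradicts equilibrium. ∎

## 5. Proof of Theorem 3

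Reversing the players if necessary, assume that
$$p^*=\nu\{\pi:\pi(1)=1,\ \pi(2)=N\}>0.$$
Choose $q_0\in Q\setminus\{e\}$ and put $\chi=1_{\{e\}}-1_{\{q_0\}}$. Define slow functions with pairwise disjoint supports by
$$v_1=w_{\mathbb N\cup\{\mathsf g\}},\qquad v_j=w_{\{\mathsf h_j\}}\quad(2\le j\le N).$$
Set
$$t_n=\sup\{\omega_k:k\ge n,\ \ell_k=\mathsf h_N\},\qquad \psi_n=t_n\,\chi(\rho),$$
$$\psi=v_N\,\chi(\rho),\qquad \gamma=w_{\{\mathsf g\}}\,\chi(\rho).$$
Each $\psi_n-\psi$ has finite support. By (1) and (2),
$$\big|\psi_n(gy)-t_n(g)\,\chi(\rho(g)\bar y)\big|\le |y|/n\qquad(g\in G,\ n\ge|y|).\tag{9}$$

Let $p=\min_jp_j$. Choose $\varepsilon>0$ so small that $\theta=4N\varepsilon/p$ satisfies $\theta+4\varepsilon<p$. The payoffs are
$$
\begin{aligned}
\phi_1&=v_1+\varepsilon\big[\,2\gamma+w_{\mathbb N}\,(1-1/\ell)\,\psi_{\ell}(u)\,\big],\\
\phi_N&=v_N+\varepsilon\big[\,\psi-\tfrac12p_N\gamma\,\big],\\
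\phi_j&=v_j\qquad(1<j<N).
\end{aligned}
$$
Here $\psi_\ell(u)$ denotes the function $z\mapsto\psi_{\ell(z)}(u(z))$. For every $j$ we have $|\phi_j-v_j|\le2\varepsilon$.

Suppose that $(\mu_j)$ is a $\nu$-equilibrium.

### Step 1. Each $\mu_j$ is diffuse and concentrated on $\{v_j>0\}$

Put $W_j=\sum_\pi\nu(\pi)\sigma_\pi(v_j)$. A best reply of player $j$ maximizes $W_j$ to within $4\varepsilon$. She has a diffuse strategy $\tau$ with $\tau(v_j)=1$. By Lemma 6, it gives $W_j$ the value
$$\sum_\pi\nu(\pi)\big[R_{\pi,j}(v_j)+c_{\pi,j}\big]\ge p_j.\tag{10}$$
For an order led by $k$, the sum of the brackets over $j$ is at least
$$1+\|\mu_k^{\rm a}\|+\sum_{j\ne k}\mu_k^{\rm d}(v_j).$$
At the equilibrium, $\sum_jW_j\le1$. Summing the values in (10) over $j$ therefore gives
$$\sum_kp_k\Big(\|\mu_k^{\rm a}\|+\sum_{j\ne k}\mu_k^{\rm d}(v_j)\Big)\le4N\varepsilon.$$
In particular, $\|\mu_k^{\rm a}\|+\mu_k^{\rm d}(v_j)\le\theta$ whenever $k\ne j$.

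Now let $j$ play either a point mass or a diffuse mean annihilating $v_j$. Lemma 6 bounds $\sigma_\pi(v_j)$ in every order:

- If the leader is $k\ne j$, then $\sigma_\pi(v_j)=\sigma_{\pi,k}(v_j)\le\theta$.
- If $j$ leads with a point mass, then $\sigma_\pi(v_j)=\sigma_{\pi,\pi(2)}(v_j)\le\theta$.
- If $j$ leads with the diffuse mean, then $\sigma_\pi(v_j)=0$.

Such a strategy gives $W_j\le\theta<p_j-4\varepsilon$, so it is not a best reply. By (F1), $\mu_j$ has no atoms and $\mu_j\{v_j=0\}=0$.

Consequently, in an order led by $k$, we have $\sigma_\pi(v_j)=0$ for every $j\ne k$. This remains true when a player other than $k$ deviates.

### Step 2. Consequences of player $N$'s optimality

At the equilibrium, put
$$\Gamma=\sum_{\pi(1)=1}\nu(\pi)\,\sigma_\pi(\gamma)\in[-1,1].$$
By Step 1 and (3), player $N$ receives
$$p_N\big[\mu_N(v_N)+\varepsilon\mu_N(\psi)-\varepsilon\Gamma/2\big].\tag{11}$$

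Call a mean on $Q$ *flat* if it is uniform, when $Q$ is finite, or diffuse, when $Q$ is infinite. A flat mean annihilates every absolutely summable function with sum zero. Let $\kappa$ be a mean on $G$ with flat image, and put
$$\tau^*(f)=\iint f(gz)\,d\tau_{\mathsf h_N}(z)\,d\kappa(g).$$
This mean is diffuse, and $\tau^*(\phi_N)=1+\varepsilon$ by (3). Its image on $Q$ is flat. For finite $Q$ this follows from invariance of the uniform measure, and for infinite $Q$ from (F2).

Let player $N$ deviate to $\tau^*$, and consider $\sigma_\pi(\gamma)$ for an order led by player $1$. Fix the variables integrated after $x_N$. By (3), the earlier integrations leave $\int\chi(q\bar x_N)\,dm(q)$ for some charge $m$ on $Q$. By (F2), this function of $\bar x_N$ is absolutely summable with sum zero. Hence $\sigma_\pi(\gamma)=0$.

The deviation therefore pays $p_N(1+\varepsilon)$. Comparison with (11) gives $0\le1-\mu_N(\psi)\le-\Gamma/2$, so
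$$\Gamma\le0,\qquad \mu_N(\psi)\ge\tfrac12.\tag{12}$$

### Step 3. Player $1$'s problem

Let $\eta$ be the mean on $G$ obtained as the distribution of $x_2\cdots x_N$ under iterated integration, averaged over the orders led by $1$ with weights $\nu(\pi)/p_1$. It is diffuse, because each $\mu_{\pi(2)}$ is diffuse.

An order with $\pi(2)=N$ gives $\psi(x_2\cdots x_N)$ the integral $\mu_N(\psi)$, by (3). Any other order led by $1$ gives it integral zero, because $|\psi|\le v_N$, the function $v_N$ is slow, and $\mu_{\pi(2)}(v_N)=0$. Thus
$$\eta(\psi)=p^*\mu_N(\psi)/p_1>0.$$

By Step 1 and (3), a diffuse strategy $\tau$ pays player $1$ the amount $p_1V(\tau)$, where
$$
V(\tau)=\tau(v_1)+\varepsilon\iint\Big[2w_{\{\mathsf g\}}(x)\,\chi(\rho(x)\bar y)+w_{\mathbb N}(x)\Big(1-\frac1{\ell(x)}\Big)\psi_{\ell(x)}(u(x)y)\Big]d\tau(x)\,d\eta(y).\tag{13}
$$
For charges $m$ on $G$ and on $Q$ respectively, put
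$$J(m)=\iint\psi(gy)\,dm(g)\,d\eta(y),\qquad J'(m)=\iint\chi(q\bar y)\,dm(q)\,d\eta(y).$$
By (F2) and the diffuseness of $\eta$, replacing $\psi$ by $\psi_n$ does not change $J(m)$. So for means $m$, (4) gives
$$V(\tau_{n,m})=1+\varepsilon(1-\tfrac1n)J(m),\qquad V(\tau_{\mathsf g,m})=1+2\varepsilon J'(m).\tag{14}$$
Since $J(\delta_e)=\eta(\psi)>0$, every diffuse best reply has $V>1$.

### Step 4. A profitable deviation

First, $\mu_1\{\ell=\mathsf g\}=0$. Otherwise (F1) would make the conditional mean on this set a best reply. By (12) and (13), its value would be at most
$$1+\frac{2\varepsilon\Gamma}{p_1\,\mu_1\{\ell=\mathsf g\}}\le1.$$

Next, $\mu_1\{\ell=n\}=0$ for every $n\in\mathbb N$. Otherwise the conditional mean $\tau$ on this set would be a best reply. The charge $m(f)=\tau(\omega\,f(u))$ on $G$ has mass at most one, and (13) gives
$$1<V(\tau)\le1+\varepsilon(1-\tfrac1n)J(m).$$
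Thus $J(m)>0$. By (14), the strategy $\tau_{n+1,\,m/\|m\|}$ would be strictly better than $\tau$.

It follows that $\mu_1$ is concentrated on $\{\ell\in\mathbb N,\ \ell\ge n\}$ for every $n$. By (9), for each fixed $y$ the inner integral in (13) at $\tau=\mu_1$ therefore equals $\int\chi(q\bar y)\,dm(q)$, where
$$m(f)=\int w_{\mathbb N}(x)\,t_{\ell(x)}(u(x))\,f\big(\rho(u(x))\big)\,d\mu_1(x).$$
This charge on $Q$ has mass at most one and does not depend on $y$. Hence
$$1<V(\mu_1)\le1+\varepsilon J'(m).$$
Thus $J'(m)>0$, and (14) gives
$$V(\tau_{\mathsf g,\,m/\|m\|})\ge1+2\varepsilon J'(m)>V(\mu_1).$$
This contradicts equilibrium. ∎
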